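\documentclass[10pt, reqno]{amsart}
\numberwithin{equation}{section}
\usepackage{amssymb, cite}
\usepackage{hyperref}

\newcommand{\qtq}[1]{\quad\text{#1}\quad}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Scattering threshold for NLS]{The sharp scattering threshold for NLS with a bounded coefficient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the critical power for small-data scattering for Schr\"odinger equations with nonlinearity $\alpha(x)|u|^pu$, $\alpha\in L^\infty$, in dimensions two and three. It is the positive root $p_*$ of $dp^2+(d-1)p=4$, which lies strictly between $2/d$ and the Strauss exponent. Above $p_*$, small solutions scatter and their final states determine $p$ and $\alpha$. Below $p_*$, uniformly smooth real coefficients can prevent arbitrarily small Schwartz data from scattering.
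\end{abstract}

\maketitle

\section{Introduction}

We study small solutions of
\begin{equation}\label{nls}
(i\partial_t+\Delta)u=\alpha(x)|u|^pu,\quad (t,x)\in\R\times\R^d,
\end{equation}
when $\alpha$ is only known to be bounded. Two questions go back to Strauss \cite{Strauss74}: for which $p$ do small localized solutions scatter, and does their scattering behavior determine $\alpha$?

In \cite{Strauss81}, Strauss obtained small-data scattering for energy-subcritical powers above the positive root $p_{St}$ of $dp^2+(d-2)p=4$. His argument rests on the dispersive estimate and applies to every bounded $\alpha$. Weder \cite{Weder} reconstructed nonlinearities in this range. For \emph{constant} $\alpha$ one can commute the equation with $x+2it\nabla$, and in dimensions $d\le3$ small data scatter throughout the short-range regime $p>\frac2d$; see \cite{CW,GOV}, as well as \cite{KMM} for a recent extension. Scattering fails for $p\le\frac2d$ \cite{Strauss74,Barab}.

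In \cite{Murphy}, Murphy treated the direct and inverse problems below $p_{St}$ for coefficients that decay at infinity, and revisited the high-velocity method of \cite{Watanabe}. The inverse problem has since been developed in \cite{ChenMurphy,KMV,MZ,CG}. For coefficients with power-type decay, the works \cite{AT,GMT} obtain scattering above a threshold that reduces to $p_{St}$ when there is no decay. Moreover, \cite{GMT} excludes scattering below that threshold for a class of nonlinearities without gauge invariance. To our knowledge, neither scattering nor its failure was known for general bounded $\alpha$ at any power $\frac2d<p\le p_{St}$.

We show that for $d\in\{2,3\}$ the threshold is neither of the classical exponents. It is the positive root $p_*$ of
\begin{equation}\label{pstar}
dp^2+(d-1)p=4.
\end{equation}
The three exponents compare as follows:
\[
\begin{array}{c|ccc}
 & 2/d & p_* & p_{St}\\ \hline
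d=2 & 1 & (\sqrt{33}-1)/4\approx1.186 & \sqrt2\\
d=3 & 2/3 & (\sqrt{13}-1)/3\approx0.869 & 1
\end{array}
\]

Our first contribution is scattering, with the linear rate of decay in $L^{p+2}$, for $p>p_*$ and every $\alpha\in L^\infty$. This includes the quadratic nonlinearity $\alpha(x)|u|u$ on $\R^3$. We use no regularity, decay, or sign of $\alpha$, only its independence of time. As in \cite{Kato}, we therefore differentiate in $t$ rather than in $x$. We propagate half a time derivative of $e^{-i|x|^2/4t}u$, together with a bound that prevents $|u|^{p+2}$ from concentrating on thin sets. These two properties improve the dispersive estimate for the Duhamel term.

Our second contribution is that this range is sharp up to the endpoint. Consider the grating $\alpha=\cos(|x|-x_1)$, cut off to a region of size $T$ at distance $T$ from the origin. It diffracts an outgoing wave of size $\mu$ into a parallel beam with width $T$ and $L^2$-norm $\mu^{p+1}T^{(1-dp)/2}$. A soliton of width $T$ has $L^2$-norm $T^{d/2-2/p}$. As $T\to\infty$, the beam is the larger of the two exactly when $p<p_*$. We show that a focusing waveguide then traps part of the beam forever, using a convex multiplier in the spirit of Graf \cite{Graf}.

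The main results are:
\begin{itemize}
\item Theorem~\ref{T:scatter} - small-data scattering for all bounded $\alpha$ when $p>p_*$;
\item Theorem~\ref{T:fail} - failure of small-data scattering when $\frac2d<p<p_*$;
\item Theorem~\ref{T:recovery} and Corollary~\ref{C:recovery} - recovery of $p$ and $\alpha$ when $p>p_*$.
\end{itemize}

\section{Preliminaries}\label{S:prelim}

Throughout, $d\in\{2,3\}$ and $\frac2d<p<\frac4d$. We set
\[
F(u)=|u|^pu,\quad q=p+2,\quad \theta=\tfrac pq=1-\tfrac2q,\quad \gamma=\tfrac{d\theta}2.
\]
Then $\theta<\frac2{d+2}$, and
\begin{equation}\label{pstar2}
p>p_*\iff (p+1)\gamma+\tfrac\theta2>1.
\end{equation}
We write $\omega_y=y/|y|$ and $J=x+2it\nabla=e^{it\Delta}xe^{-it\Delta}$.

We use the dispersive estimate $\|e^{it\Delta}\|_{L^{q'}\to L^q}\lesssim|t|^{-\gamma}$, the Strichartz estimates, and the standard subcritical Cauchy theory; see \cite{Cazenave,KT}. We also use two further facts.

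The first is local smoothing \cite{KPV}: $\||\nabla|^{1/2}e^{it\Delta}f\|_{L^2(\R\times B_\rho)}^2\lesssim\rho\|f\|_{L^2}^2$ for any ball $B_\rho$ of radius $\rho$. By the embedding $\dot H_t^{1/4}\hookrightarrow L_t^4$, it implies
\begin{equation}\label{smoothing}
\int_{B_\rho}\|e^{it\Delta}f\|_{L_t^4(\R)}^2\,dx\lesssim\rho\|f\|_{L^2}^2.
\end{equation}
The second is H\"ormander's theorem \cite{Hormander}. If $m\in C_c^\infty(\R^2)$ and $\phi$ is a real smooth phase with $|\partial_\tau\partial_\sigma\phi|\gtrsim1$ on the support of $m$, then the kernel $e^{i\lambda\phi}m$ defines an operator on $L^2(\R)$ of norm $O(\langle\lambda\rangle^{-1/2})$. The bound is uniform over bounded families of $\phi$ and $m$.

\subsection{An improved estimate for the Duhamel term}
Fix a small $\eps>0$ and put
\[
a=1-4\eps,\quad b=1-3\eps.
\]
We use logarithmic times $\tau=\log t$ and $\sigma=\log s$. Choose $\chi_0\in C_c^\infty(-1,1)$ whose integer translates sum to one, and $\chi\in C_c^\infty(-2,2)$ equal to one on $[-1,1]$.

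Let $P_D$, $D=1,2,4,\dots$, be the inhomogeneous Littlewood--Paley projections in logarithmic time. For $E\ge1$ put
\[
\|V\|_{(E)}=E^{1/2}\|V\|_{L^2(\R)}+E^{-1/2}\|V'\|_{L^2(\R)},
\]
so that
\begin{equation}\label{LP}
D^{1/2}\|P_DV\|_{L^2}\lesssim\min\{D/E,E/D\}^{1/2}\|V\|_{(E)}.
\end{equation}
Given a function $u(t,x)$ and $T\in e^{\mathbb Z}$, we define
\begin{gather*}
U_T(\tau,x)=\chi(\tau-\log T)e^{-i|x|^2/4t}u(t,x),\qquad k_{T,D}(x)=(|x|+\sqrt{DT})/T,\\
A_{T,D}(x)=D^{1/2}\|P_DU_T(\cdot,x)\|_{L^2_\tau},\qquad G_{T,D}(x)=D^{1/4}\|P_DU_T(\cdot,x)\|_{L^4_\tau}.
\end{gather*}
Bernstein's inequality gives $\|P_DU_T\|_{L_\tau^\infty}\lesssim G_{T,D}\lesssim A_{T,D}$.

For $\ell>0$ and $0<R\le r$, we call $\Omega\subset\{\frac r2\le|y|\le2r\}$ an \emph{$(r,\ell,R)$-layer} if
\[
\bigl||y|-|y'|\bigr|\le r\ell+r^2R^{-1}|\omega_y-\omega_{y'}|\qtq{for all}y,y'\in\Omega.
\]
Such a set has volume $O(r^d\min\{1,\ell\})$. For $n\ge0$, let $[n]_{T,D}$ be the least $K$ such that
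\begin{equation}\label{thin}
\int_{B_\rho}n\le K\Bigl(\frac\rho T\Bigr)^a\qtq{and}\int_\Omega n\le K\Bigl(\frac rT\Bigr)^a\Bigl(\ell+\frac{DT}{R^2}\Bigr)^b
\end{equation}
for all balls $B_\rho$ and all $(r,\ell,R)$-layers $\Omega$.

\begin{proposition}\label{P:main}
Let $S,T\in e^{\mathbb Z}$, and let $D_1\le D$ and $D'$ be dyadic. Given $W(\sigma,y)\ge0$ and $H(\sigma,y)$, set
\[
g=\|W\|_{L^\infty_\sigma}+D_1^{1/4}\|W\|_{L^4_\sigma},\qquad h=D^{1/2}\|H\|_{L^2_\sigma},
\]
and define
\begin{equation}\label{duhamel}
\begin{aligned}
\cN&=\chi_0(\sigma-\log S)(1+D^{-1}\partial_\sigma)^{-1}(W^pH),\\
u(t)&=\int_0^te^{i(t-s)\Delta}\bigl[e^{i|y|^2/4s}\cN\bigr]\,ds.
\end{aligned}
\end{equation}
Then, with $\Gamma=T^{-\gamma}S^{1-a\theta/2}\min\{1,D/D'\}^{\eps\theta/2}[g^q]_{S,D_1}^\theta$, we have
\begin{gather*}
\|A_{T,D'}\|_{L^q}\lesssim\Gamma\|h\|_{L^q},\\
\|k_{T,D'}^{-a/q}A_{T,D'}\|_{L^q}+[G_{T,D'}^q]_{T,D'}^{1/q}\lesssim\Gamma\|k_{S,D}^{-a/q}h\|_{L^q}.
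\end{gather*}
\end{proposition}

The factor $S^{-a\theta/2}$ is the gain over the dispersive estimate, and it accounts for the term $\theta/2$ in \eqref{pstar2}. We will interpolate between an $L^2$ estimate, which carries the factor $H$, and an $L^\infty$ estimate, which carries the factor $W$.

We may assume $S=1$. Indeed, the substitution $(t,x)\mapsto(St,\sqrt Sx)$ replaces $T$ by $T/S$, multiplies the source by $S$, and multiplies both $[n]$ and $\int k^{-a}n$ by $S^{-(d+a)/2}$. We may then assume $T\gtrsim1$, since otherwise $U_T=0$.

In the \emph{near case} $T\le e^4$, we insert into \eqref{duhamel} a smooth dyadic decomposition $1_{\sigma<\tau}=\sum_{L\lesssim1}\phi_L$, where $\phi_L=\phi(\frac{\tau-\sigma}L)$. In the \emph{far case} $T\ge e^5$, there is a single term, with $L=1$ and $\phi_L\equiv1$. In both cases $t-s\sim LT$.

Until the proof of the proposition we fix $L$, let $\cN$ be any function supported in $|\sigma|\le1$, and take
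\begin{equation}\label{profile}
u(t)=e^{it\Delta}f[\cN](\tau),\qquad f[\cN](\tau)=\int\phi_L\,e^{-is\Delta}\bigl[e^{i|y|^2/4s}\cN\bigr]\,ds.
\end{equation}
We write $I_T=[\log T-2,\log T+2]$, and we denote the spatial variable of a profile $f$ by $z$.

\subsection{The $L^2$ endpoint} We first show that half a time derivative of the source controls a full power of $|z|$.

\begin{lemma}\label{L:weight}
If $\cN$ is supported where $s\sim S$, then $f=\int e^{-is\Delta}[e^{i|y|^2/4s}\cN]\,ds$ obeys
\[
\|zf\|_{L^2}\lesssim S^{3/2}\|\mathcal F_\sigma\cN\|_{L^1_\nu L^2_y}.
\]
\end{lemma}

\begin{proof}
With $\hat\cN$ denoting the spatial Fourier transform,
\begin{equation}\label{fformula}
f(z)=c\int s^{-d/2}e^{-i|z|^2/4s}\hat\cN(\sigma,-\tfrac z{2s})\,ds.
\end{equation}
Setting $z=r\omega$ and $\lambda=r/2s$ gives
\[
r^{\frac{d+1}2}f(r\omega)=c'\int_0^\infty e^{-ir\lambda/2}\lambda^{\frac{d-1}2}s^{3/2}\hat\cN(\sigma,-\lambda\omega)\,d\lambda.
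\]
Expand $s^{3/2}\cN$ as a Fourier integral in $\sigma$. Each mode $s^{i\nu}=r^{i\nu}(2\lambda)^{-i\nu}$ factors, so the claim follows from Plancherel's theorem in $\lambda$ and Minkowski's inequality.
\end{proof}

Next, waves that start near the origin cross a layer transversally.

\begin{lemma}\label{L:trace}
If $\Omega$ is an $(r,\ell,R)$-layer and $f$ is supported in $|z|\le R/12$, then
\[
\int_{I_T}\int_\Omega|e^{it\Delta}f|^2\,dx\,d\tau\lesssim\ell\|f\|_{L^2}^2.
\]
\end{lemma}

\begin{proof}
Let $\varrho(\omega)=\inf_{y\in\Omega}(|y|+r^2R^{-1}|\omega-\omega_y|)$. This function is at least $r/2$ and is $r^2/R$-Lipschitz. Moreover, $0\le|y|-\varrho(\omega_y)\le r\ell$ on $\Omega$. Hence
\[
\zeta(x)=\min\bigl\{1,(|x|-\varrho(\omega_x))_+/(r\ell)\bigr\}
\]
satisfies $R|\nabla\zeta|\le6\,x\cdot\nabla\zeta$ almost everywhere, and $x\cdot\nabla\zeta\ge\frac1{2\ell}$ almost everywhere on $\Omega$. For $v=e^{it\Delta}f$, the continuity equation reads
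\[
\partial_\tau\int\zeta|v|^2=\int x\cdot\nabla\zeta\,|v|^2-\Re\int\bar v\,\nabla\zeta\cdot e^{it\Delta}(zf).
\]
Thus $Q(f)=\int_{I_T}\int x\cdot\nabla\zeta\,|v|^2$ obeys
\[
Q(f)\le\|f\|_{L^2}^2+6R^{-1}Q(f)^{1/2}Q(zf)^{1/2}.
\]
The supremum $C_*$ of $Q(f)/\|f\|_{L^2}^2$ over $f$ with the given support is finite, and it satisfies $C_*\le1+\frac12C_*$.
\end{proof}

\begin{lemma}\label{L:two}
Let $n(y)=\|\cN(\cdot,y)\|_{(D)}$. Then $\int A_{T,D'}^2\lesssim L\int n^2$, and
\[
\int k_{T,D'}^{-a}A_{T,D'}^2+[G_{T,D'}^2]_{T,D'}\lesssim L^{3\eps}\int k_{1,D}^{-a}\,n^2.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: profiles.} For $f=f(\tau,z)$ put $\cU f=e^{-i|x|^2/4t}e^{it\Delta}f(\tau)$ and
\[
\|f\|_\cH^2=\int_{I_T}L^{-1}\|f\|_{L^2}^2+L\|\partial_\tau f\|_{L^2}^2\,d\tau.
\]
The formula $\cU f=(4\pi it)^{-d/2}\int e^{-ix\cdot z/2t+i|z|^2/4t}f\,dz$ gives
\begin{align}
\cU[\nabla f]&=\tfrac i{2t}\bigl(x\,\cU f-\cU[zf]\bigr),\label{I1}\\
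\partial_\tau\cU f&=\cU\bigl[(\partial_\tau-\tfrac d2-\tfrac{i|z|^2}{4t})f\bigr]+\tfrac{ix}{2t}\cdot\cU[zf]=\cU[\mathcal Bf],\label{I2}
\end{align}
where $\mathcal B=\partial_\tau+z\cdot\nabla+\frac d2+\frac{i|z|^2}{4t}$. We call $f$ \emph{good} if
\[
D^{1/2}\|f\|_\cH+\|zf\|_\cH\lesssim1\qtq{and}\|1_{|z|\le R}\,\mathcal Bf\|_\cH\lesssim R\qtq{for all}R\ge\sqrt D.
\]
Multiplication by a smooth cutoff $\psi_R=\psi(z/R)$ to $|z|\le R$ preserves this property.

If $\|n\|_{L^2}\lesssim1$, then $f[\cN]$ is good. To see this, note that Cauchy--Schwarz gives $\|\mathcal F_\sigma\cN\|_{L^1L^2}\lesssim1$. In the far case, the first bound now follows from Minkowski's inequality and Lemma~\ref{L:weight}. In the near case, the $\tau$-Fourier transform of $f[\cN]$ is a constant times $L\hat\phi(L\nu)$ times the integral of Lemma~\ref{L:weight} with source $s^{-i\nu}\cN$. The bounds on that integral are uniform in $\nu$, so Plancherel's theorem gives the same conclusion. For the second bound, apply $\partial_\tau+z\cdot\nabla$ to \eqref{fformula}, with $\phi_L$ inserted, and integrate by parts in $\sigma$. This yields
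\[
\mathcal Bf[\cN]=f[\cN+\partial_\sigma\cN]+\tfrac{i|z|^2}4\bigl(t^{-1}f[\cN]-f[s^{-1}\cN]\bigr),
\]
whose $\cH$-norm on $|z|\le R$ is $O(\sqrt D+R)$.

\emph{Step 2: a decomposition.} Let $R_0=\sqrt{D'T}$ and
\[
\cA_r=\{r\le|x|+R_0<2r\},\quad r=R_0,2R_0,4R_0,\dots.
\]
Suppose that $\|n\|_{L^2}=1$ and that $\cN$ is supported in $\{k\le|y|+\sqrt D<2k\}$, where $k/\sqrt D$ is dyadic. Put $M=\min\{1,r/(kT)\}^{1/2}$.

We claim that on $\cA_r$ the function $D'^{1/2}P_{D'}U_T$ is a sum of $O(1)$ terms $\Pi V$. Here $\Pi$ is $P_{D'}$ or $D'(1+\partial_\tau)^{-1}P_{D'}$, the function $V$ is supported in $\tau\in I_T$, and one of the following holds:
\begin{itemize}
\item[(i)] $|V|\lesssim|\cU f|$ for some $f$ with $\|f\|_\cH\lesssim M$ and $\|\min\{|z|,r\}f\|_\cH\lesssim MR_0$;
\item[(ii)] $L=1$ and $|V|\lesssim Mr^{-d/2}$.
\end{itemize}
We will split $U_T$ into pieces $c\,\cU f$ with $|c|+|\partial_\tau c|\lesssim1$. Each piece is either \emph{kept}, giving $V=D'^{1/2}c\,\cU f$, or \emph{differentiated}, giving $V=D'^{-1/2}(1+\partial_\tau)(c\,\cU f)$.

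For any good $f$ we can achieve (i) with $M=1$, on all of $\R^d$. If $D'\le D$, keep $f$. Otherwise keep $(1-\psi_{\sqrt{D'}})f$ and differentiate $\psi_{\sqrt{D'}}f$, using \eqref{I2}.

It remains to treat $r<kT$. Let $f=f[\cN]$, and suppose first that $k>\sqrt D$, so that $|y|\sim k$. Since $e^{-is\Delta}y=(z-2is\nabla)e^{-is\Delta}$, we have
\[
f=z\cdot f_1-2i\operatorname{div}f_2,\qtq{where}f_1=f[y|y|^{-2}\cN],\quad f_2=f[sy|y|^{-2}\cN].
\]
Both $kf_1$ and $kf_2$ are good. By \eqref{I1},
\[
\cU f=\cU\bigl[(1-\psi_k)f+\psi_kz\cdot f_1+2i\nabla\psi_k\cdot f_2\bigr]-\tfrac1t\cU[\psi_kz\cdot f_2]+\tfrac x{kt}\cdot\cU[k\psi_kf_2].
\]
The last term has a good profile and a coefficient of size $O(M^2)$, so it is covered above. The other two profiles $h$ obey
\begin{equation}\label{htype}
k\|h\|_\cH+\|zh\|_\cH\lesssim1,\qtq{and hence}\||z|^{1/2}h\|_\cH\lesssim k^{-1/2}.
\end{equation}
If $k=\sqrt D$, then $h=f$ itself obeys \eqref{htype}. It therefore suffices to decompose a profile satisfying \eqref{htype}. Note that
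\[
D'^{1/2}\|\min\{|z|,r\}h\|_\cH\lesssim(D'r/k)^{1/2}=MR_0.
\]
In the near case we keep $h$, since $D'^{1/2}\|h\|_\cH\lesssim r/k\lesssim M$.

In the far case $h$ is independent of $\tau$. Let $\kappa=r/T$, so that $1/\kappa\le D'/\kappa\le R_0\le r$. We cut $h$ into three parts.
\begin{itemize}
\item We keep the part in $|z|>D'/\kappa$. Its norm is $O(D'^{-1/2}M)$.
\item We differentiate the part in $1/\kappa<|z|\le D'/\kappa$, using the middle expression in \eqref{I2}. The resulting profiles are supported in $|z|\le R_0$ and are $O(D'^{-1/2}\kappa|z||h|)$, so (i) holds.
\item We differentiate the part in $|z|\le1/\kappa$. Its $L^1$-norm is $O(\kappa^{-(d-1)/2}k^{-1/2})$. Thus $|V|\lesssim T^{-d/2}\kappa^{-(d-1)/2}k^{-1/2}=Mr^{-d/2}$, which is (ii).
\end{itemize}

\emph{Step 3: conclusion.} For the source in Step 2, we claim that
\begin{equation}\label{three}
\begin{gathered}
\int_{\cA_r}A_{T,D'}^2\lesssim LM^2,\qquad \int_{\cA_r\cap B_\rho}G_{T,D'}^2\lesssim M^2\frac\rho r,\\
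\int_{\cA_r\cap\Omega}G_{T,D'}^2\lesssim M^2\Bigl(\ell+\frac{R_0^2}{R^2}\Bigr),
\end{gathered}
\end{equation}
where $\Omega$ is an $(r',\ell,R)$-layer with $r'\sim r$. A term $\Pi V$ contributes $O(\|V\|_{L^2_\tau})$ to $A_{T,D'}$ and $O(\min\{\|V\|_{L^2_\tau},D'^{-1/4}\|V\|_{L^4_\tau}\})$ to $G_{T,D'}$. For terms of type (ii), \eqref{three} follows from the volumes of the three sets.

For terms of type (i), the first bound is unitarity of $\cU$. Next, \eqref{smoothing} and Lemma~\ref{L:trace} remain true on $I_T$ for time-dependent profiles, with the norm $\cH$ on the right. Indeed, on each interval of length $L$ one writes $f(\tau)$ as its average plus an integral of $\partial_\tau f$, and then sums over the intervals. The third bound now follows by splitting $f$ at $|z|=R/12$. Lemma~\ref{L:trace} handles the inner part, and the outer part has norm $O(MR_0/R)$.

For the second bound, suppose $r>R_0$ and split $f$ at $|z|=r/12$. The set $\cA_r\cap B_\rho$ is an $(r,2\rho/r,r)$-layer, which handles the inner part. By \eqref{smoothing}, the outer part contributes at most a multiple of
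\[
D'^{-1/2}T^{-1/2}\rho\,(MR_0/r)^2\le M^2\rho/r.
\]
If $r=R_0$, this last computation applies to all of $f$.

For general $\cN$, decompose in $k$ and write $n=\sum_kn_k$ accordingly. Then \eqref{three} holds with $M$ replaced by $M_r=\sum_k\min\{1,r/(kT)\}^{1/2}\|n_k\|_{L^2}$. Since $0<a<1$, Schur's test gives
\[
\sum_r(r/T)^{-a}M_r^2\lesssim\int k_{1,D}^{-a}\,n^2.
\]
This proves the weighted bound on $A_{T,D'}$. The unweighted bound follows from the decomposition with $M=1$.

Finally, as $G_{T,D'}\lesssim A_{T,D'}$, taking geometric means in \eqref{three} replaces the last two right-hand sides by
\[
L^{3\eps}M_r^2\min\{1,\rho/r\}^b\qtq{and}L^{3\eps}M_r^2(\ell+R_0^2/R^2)^b.
\]
Summing the former over $r$ gives the ball condition in \eqref{thin}, because $0<a<b$. The latter gives the layer condition when $r'>R_0$. When $r'\le R_0$ we have $R\le R_0$, and the layer condition follows from the ball condition.
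\end{proof}

\subsection{The $L^\infty$ endpoint} Waves emitted from different points $y$ reach a given point $x$ with different time frequencies. The condition \eqref{thin} limits how much of the source can share a frequency.

\begin{lemma}\label{L:infty}
Let $D_1\le D$ and $[n]_{1,D_1}\le1$. Suppose that for each $y$,
\[
\|\cN\|_{(D)}+D_1^{1/4}\bigl(D^{1/2}\|\cN\|_{L_\sigma^{4/3}}+D^{-1/2}\|\partial_\sigma\cN\|_{L_\sigma^{4/3}}\bigr)\le n(y).
\]
Then
\[
\|A_{T,D'}\|_{L^\infty}\lesssim T^{-d/2}L^{\frac{3-d}2-2\eps}\min\{1,D/D'\}^{\eps/2}.
\]
\end{lemma}

\begin{proof}
Fix $x$ and let $d\mu=n\,dy$. Write $r=|y|$, $\omega=\omega_y$, and $x-y=\rho e$ with $|e|=1$. Primes refer to a second point $y'$. From $x=(\rho+r)\omega+\rho(e-\omega)$, its primed version, and $(\omega-\omega')\cdot\omega\ge0\ge(\omega-\omega')\cdot\omega'$, we get
\begin{equation}\label{geom}
|(\omega-\omega')\cdot x|\le\max\{\rho|e-\omega|,\rho'|e'-\omega'|\}\,|\omega-\omega'|.
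\end{equation}

By an \emph{amplitude} we mean a function $m(\tau,\sigma)$ supported where $\tau\in I_T$, $|\sigma|\le2$, and $t-s\sim LT$, with $|\partial^jm|\lesssim L^{-1-j}$ for all $j$. We have
\begin{equation}\label{kernel}
U_T(\tau,x)=L(LT)^{-d/2}\iint e^{i\left(\frac{\rho^2}{4(t-s)}+\frac{r^2}{4s}-\frac{|x|^2}{4t}\right)}m\,\cN\,d\sigma\,dy,
\end{equation}
where both $m$ and $(\partial_\tau+\partial_\sigma)m$ are amplitudes. We drop the prefactor, so the goal is the bound $L^{a/2}\min\{1,D/D'\}^{\eps/2}$.

Let $Z=\langle\rho/(T\sqrt L)\rangle$. For fixed $y$ and any amplitude, the $\sigma$-integral in \eqref{kernel} defines an operator $\mathcal K$ with
\begin{equation}\label{K}
\|\mathcal K\|_{L^2\to L^2}\lesssim Z^{-1},\qtq{and}\|\mathcal K\|_{L^{4/3}\to L^2}\lesssim Z^{-1/2}\quad\text{if }L=1.
\end{equation}
Indeed, up to functions of one variable the phase is $\frac{\rho^2s}{4t(t-s)}$. After rescaling squares of side $L$ to unit size, H\"ormander's theorem applies with $\lambda=\rho^2/(T^2L)$. The second bound follows by interpolation with the trivial $L^1\to L^2$ bound.

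We also need an orthogonality estimate. Suppose that for $y$ in a set $\cR$ we have functions $V_y$ supported in $I_T$ with $\|V_y\|_{(\Lambda)}\le n(y)$, and real phases with $|\Psi(y)|\lesssim TE$, where $E\ge\Lambda\ge1$. Suppose also that
\[
\mu(\cR\cap\{|\Psi-c|\le jT\Lambda\})\lesssim j^b\mu_1\qtq{for all}c\in\R,\ j\ge1.
\]
Then
\begin{equation}\label{orth}
\Bigl\|\int_\cR e^{i\Psi(y)/t}V_y\,dy\Bigr\|_{(E)}\lesssim\bigl(E\Lambda^{-1}\mu(\cR)\min\{\mu_1,\mu(\cR)\}\bigr)^{1/2}+\mu(\cR).
\end{equation}
To see this, integrate by parts once in $\tau$. This bounds the squared $L^2$-norm by
\[
\Lambda^{-1}\iint_{\cR\times\cR}\bigl\langle\tfrac{\Psi-\Psi'}{T\Lambda}\bigr\rangle^{-1}d\mu\,d\mu'\lesssim\Lambda^{-1}\mu(\cR)\min\{\mu_1,\mu(\cR)\},
\]
where we used $b<1$. A derivative falling on the phase costs a factor $E$. A derivative falling on $V_y$ is estimated by the triangle inequality.

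We split the $y$-integral into three parts. Part 3 occurs only in the far case, and consists of the points with $r\ge CZ$ for a large constant $C$. Among the remaining points, those with $Z$ of a given dyadic size lie in a ball of radius $O(Z\sqrt L)$, and so have $\mu$-measure $O((Z\sqrt L)^a)$.

\emph{Part 1: points with small delay or mismatched speeds.} Let $v_0=r/s$ and $v_1=\rho/(t-s)$. The phase in \eqref{kernel} equals $\varphi+\Phi/t$, where
\[
\varphi=\tfrac{s(t-s)}{4t}(v_1-v_0)^2,\qquad \Phi=\tfrac14\bigl((\rho+r)^2-|x|^2\bigr)=\tfrac14\rho r|e-\omega|^2.
\]
We have $\partial_\sigma\varphi=\frac s4(v_1^2-v_0^2)$ and $(\partial_\tau+\partial_\sigma)\varphi=-\varphi$. Therefore
\[
\partial_\tau\varphi=-(1+\beta)\partial_\sigma\varphi,\qtq{where}\beta=\tfrac{t-s}t\,\tfrac{v_1-v_0}{v_1+v_0},\quad|\partial^j\beta|\lesssim L^{1-j}.
\]
Integrating by parts in $\sigma$ and using \eqref{K}, we find that $V_y=\int e^{i\varphi}m\cN\,d\sigma$ obeys
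\begin{equation}\label{Vy}
\|V_y\|_{(D)}\lesssim Z^{-1}n(y).
\end{equation}
The function $e^{i\Phi/t}V_y$ obeys the same bound if $\Phi\le TD$. It also does so if $r\ll\rho/(LT)$ or $r\gg\rho/(LT)$, since then $\Phi/t=\tilde\beta\,\partial_\sigma\varphi$ with $|\partial^j\tilde\beta|\lesssim L^{1-j}$. By \eqref{LP}, these points contribute at most a multiple of
\[
\min\{1,D/D'\}^{1/2}\sum_ZZ^{-1}(Z\sqrt L)^a\lesssim L^{a/2}\min\{1,D/D'\}^{1/2}.
\]

\emph{Part 2: matched speeds.} Now fix dyadic sizes of $r$, of $\rho\sim LTr$, and of $\Phi\sim TE$, where $E\ge D$. Then $E\lesssim Lr^2\sim Z^2$ and $\rho|e-\omega|\sim T\sqrt{EL}$. The identity $2\Phi=r(\rho+r-\omega\cdot x)$ gives
\[
2\Phi\Bigl(\frac1r-\frac1{r'}\Bigr)=(\Phi-\Phi')\Bigl(\frac4{\rho+r+\rho'+r'}-\frac2{r'}\Bigr)-(\omega-\omega')\cdot x.
\]
As $|r-r'|\le\rho+\rho'$, the factor multiplying $\Phi-\Phi'$ is $O(L/r)$. By \eqref{geom},
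\[
|r-r'|\lesssim rL\frac{|\Phi-\Phi'|}{TE}+r^2\sqrt{L/E}\,|\omega-\omega'|.
\]
Thus the points with $|\Phi-c|\le jTD$ form a layer with $\ell\sim jLD/E$ and $R^2\sim E/L$. Since $D_1\le D$, their measure is $O(r^a(jLD/E)^b)$, which is $O((Z\sqrt L)^a(jD/E)^b)$.

By \eqref{Vy} and \eqref{orth} with $\Lambda=D$, this dyadic piece has $(E)$-norm $O(L^{a/2}Z^{-4\eps}E^{3\eps/2})$. Summing over $Z\gtrsim\sqrt E$ gives $O(L^{a/2}E^{-\eps/2})$. Summing over $E$ with \eqref{LP} gives $O(L^{a/2}D'^{-\eps/2})$, as required.

\emph{Part 3: slow waves.} Here $L=1$. Fix dyadic sizes of $Z$ and of $r\ge CZ$. Write the phase as
\[
\frac\Psi t+\Bigl(\frac{\rho^2s}{4t(t-s)}+\frac{r^2}{4s}\Bigr),\qquad\Psi=\tfrac14(\rho^2-|x|^2),
\]
and now let $V_y$ be the $\sigma$-integral with the phase in parentheses. That phase has $\sigma$-derivative of size $r^2$ and $\tau$-derivative $O(Z^2)$. We apply both bounds in \eqref{K}, with and without an integration by parts in $\sigma$, to get
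\[
\|V_y\|_{(\Lambda)}\lesssim r^{-1}\min\bigl\{\tfrac r{\sqrt D},\tfrac{\sqrt D}r\bigr\}\,n(y),\qquad\Lambda=ZZ_1,\quad Z_1=\max\{Z,\sqrt{D_1}\}.
\]

Put $\bar\rho=ZT$, $\lambda_0=(T\Lambda)^{1/2}=(Z_1\bar\rho)^{1/2}$, and $v=r-\omega\cdot x$. Then $|v|\le\rho\lesssim\bar\rho$, and
\begin{equation}\label{Psi}
4\Psi=2rv-r^2,\qquad4(\Psi-\Psi')=(r-r')(v+v')-(r+r')(\omega-\omega')\cdot x.
\end{equation}
We split further into zones $\cR_\lambda$. These are $\{|v|\le\lambda_0\}$ for $\lambda=\lambda_0$, and $\{\frac\lambda2<\pm v\le\lambda\}$, with one choice of sign, for dyadic $\lambda/\lambda_0>1$ with $\lambda\lesssim\bar\rho$. We claim that
\begin{equation}\label{zones}
\mu(\cR_\lambda)\lesssim\min\{\lambda,r\}^a,\qquad\mu(\cR_\lambda\cap\{|\Psi-c|\le jT\Lambda\})\lesssim(j\lambda_0^2/\lambda)^a.
\end{equation}

If $\lambda\ge\min\{r,\bar\rho\}$, the first bound is the ball condition. Otherwise, by \eqref{geom}, $\cR_\lambda$ is a layer with $\ell\sim\lambda/r$ and $R\sim\min\{r,r^2/\bar\rho\}$. In this case $Z_1\le\lambda_0\le\lambda\le r$, so that $D_1/R^2\lesssim Z_1^2/r^2+\lambda_0^4/r^4\lesssim\ell$, and the layer condition gives the claim.

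The second bound follows from the first if $\lambda=\lambda_0$ or $j\lambda_0^2/\lambda\ge r$. Otherwise, by \eqref{Psi} and \eqref{geom}, the set is a layer with $\ell\sim j\lambda_0^2/(\lambda r)$ and $R\sim r\lambda/\bar\rho$. Then $D_1/R^2\lesssim\ell^2\lesssim\ell$, and the claim follows again.

On $\cR_\lambda$ we have $|\Psi|\lesssim r\max\{r,\lambda\}$. So we may apply \eqref{orth} with $E=\Lambda(1+r^2/\lambda_1)$, where $\lambda_1=\lambda_0^2\min\{1,r/\lambda\}\ge\lambda_0^2/\lambda$. By \eqref{zones}, the right-hand side of \eqref{orth} is
\[
O\bigl(r\lambda_1^{(a-1)/2}+\mu(\cR_\lambda)\bigr)=O\bigl(r(\lambda/\lambda_0^2)^{2\eps}+\mu(\cR_\lambda)\bigr).
\]
Since $\lambda/\lambda_0^2\lesssim1/Z$, the sum over $\lambda$ and $Z$ is $O(r+r^a)=O(r)$. Also, $E\lesssim r^2+D$ in every zone. By \eqref{LP}, Part 3 therefore contributes at most a multiple of
\[
\sum_r\min\bigl\{\tfrac r{\sqrt D},\tfrac{\sqrt D}r\bigr\}\min\bigl\{1,\tfrac{r^2+D}{D'}\bigr\}^{1/2}\lesssim\min\{1,D/D'\}^{1/4}.\qedhere
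\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:main}]
Normalize $S=1$ and $[g^q]_{1,D_1}=1$. By truncation, we may assume that $H$ is bounded with compact support, and that $W$ and $h$ are bounded above and below where $H\ne0$. For $0\le\Re\zeta\le1$, consider
\[
\cN_\zeta=\chi_0(\sigma)(1+D^{-1}\partial_\sigma)^{-1}\bigl(W^{q\zeta}\,h^{\frac q2(1-\zeta)-1}H\bigr),
\]
so that $\cN_\theta=\cN$. The operator $(1+D^{-1}\partial_\sigma)^{-1}$ is convolution with a probability density, and its composition with $D^{-1}\partial_\sigma$ is also bounded on every Lebesgue space.

On $\Re\zeta=0$, Lemma~\ref{L:two} therefore applies with $n\lesssim h^{q/2}$. On $\Re\zeta=1$, Lemma~\ref{L:infty} applies with $n=g^q$, up to a constant, because $\|W^q\|_{L_\sigma^\infty}\le g^q$ and $\|W^q\|_{L_\sigma^4}\le D_1^{-1/4}g^q$.

We apply the three lines theorem as in \cite{Stein}. The target is $L^2_\tau$-valued with measure $dx$ or $k_{T,D'}^{-a}\,dx$, or $L^4_\tau$-valued with Lebesgue measure on a fixed ball or layer. This gives the asserted bounds for each piece \eqref{profile}, with the extra factor
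\[
L^{\frac{3\eps}2(1-\theta)+(\frac{3-d}2-2\eps)\theta}.
\]
The exponent is positive when $d=2$. It is also positive when $d=3$, since then $\theta<\frac25<\frac37$. We can thus sum over $L\lesssim1$.
\end{proof}

\section{The Direct Problem}

We first prove scattering above $p_*$. We restrict to $p<\frac4d$, as larger energy-subcritical powers exceed $p_{St}$ and are covered by the argument of \cite{Strauss81}. Write $\|\varphi\|_N=\max_{|\beta|\le N}\|\langle x\rangle^N\partial^\beta\varphi\|_{L^\infty}$.

\begin{theorem}\label{T:scatter}
Let $d\in\{2,3\}$ and $p_*<p<\frac4d$. There exist $N$ and $\eta>0$ such that the following holds. If $\alpha\in L^\infty(\R^d;\C)$ and $\varphi\in\mathcal S(\R^d)$ satisfy
\[
\|\alpha\|_{L^\infty}\|\varphi\|_N^p\le\eta,
\]
then \eqref{nls} has a unique solution $u\in C(\R;L^2)\cap L^\infty_{\rm loc}(\R;L^{p+2})$ with $u(0)=\varphi$. It obeys
\begin{equation}\label{decay}
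\|u(t)\|_{L^{p+2}}\lesssim\langle t\rangle^{-\frac{dp}{2(p+2)}}\|\varphi\|_N,
\end{equation}
and there exist $u_\pm\in L^2$ with $\|u(t)-e^{it\Delta}u_\pm\|_{L^2}\to0$ as $t\to\pm\infty$.
\end{theorem}

\begin{proof}
We may assume $t\ge0$, $\|\varphi\|_N=1$, and $\|\alpha\|_{L^\infty}\le\eta$. Let $\delta=\eps\theta/4$ and $\beta=\frac12+\delta-\frac aq$. By \eqref{pstar2}, $q<4$, and $\gamma+\theta<1$, we can fix $\eps$ so small that
\begin{equation}\label{conditions}
(p+1)\gamma+\tfrac{a\theta}2>1,\qquad\tfrac aq>\tfrac14+\delta,\qquad\gamma+\tfrac{a\theta}2+\beta<1.
\end{equation}
Define
\begin{gather*}
X_T=\sup_DD^\delta[G_{T,D}^q]_{T,D}^{1/q},\qquad Y_T=\sup_DD^\delta\|k_{T,D}^{-a/q}A_{T,D}\|_{L^q},\\
Y_T^0=\sup_DD^\delta\|A_{T,D}\|_{L^q}.
\end{gather*}
With $T_-=\min\{1,T\}$, our norm is
\[
\|u\|_*=\sup_T\,\langle T\rangle^\gamma\bigl(X_T+T_-^\beta Y_T+T_-^{1/2+\delta}Y_T^0\bigr).
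\]
Summing over $D$ shows that $\|u(t)\|_{L^q}\lesssim t^{-\gamma}\|u\|_*$ for $t\ge1$.

\emph{The linear term.} For $u=e^{it\Delta}\varphi$ and $N$ large,
\begin{align*}
|U_T|+|\partial_\tau U_T|&\lesssim T^{-d/2}\langle x/T\rangle^{-d}&&\text{if }T\ge1,\\
|U_T|+T|\partial_\tau U_T|&\lesssim\langle x\rangle^{-d}&&\text{if }T\le1.
\end{align*}
For $n=\langle x/\lambda\rangle^{-dq}$, the volume bound for layers gives $[n]_{T,D}+\int k_{T,D}^{-a}n\lesssim\lambda^{d-a}T^a$. Hence all three quantities are $O(T^{-\gamma})$ for $T\ge1$. For $T\le1$ we get $X_T\lesssim T^{a/q-1/4-\delta}$, $Y_T\lesssim T^{-\beta}$, and $Y_T^0\lesssim T^{-1/2-\delta}$. Thus $\|e^{it\Delta}\varphi\|_*\lesssim1$.

\emph{The nonlinear term.} We claim that
\begin{equation}\label{nonlinear}
\Bigl\|\int_0^te^{i(t-s)\Delta}\alpha F(u)\,ds\Bigr\|_*\lesssim\eta\|u\|_*^{p+1}.
\end{equation}
By gauge invariance, $F(u)=\sum_Se^{i|y|^2/4s}\chi_0(\sigma-\log S)F(U_S)$. Fix $S$, write $U=U_S$, and use the usual telescoping sum
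\[
F(U)=\sum_DF_D,\qquad F_D=F(P_{\le D}U)-F(P_{\le D/2}U),\quad P_{\le1/2}=0.
\]
It converges in $L_y^{q'}L_\sigma^\infty$ because $Y_S^0<\infty$. Put
\[
W_{D_1}=|P_{D_1}U|,\qquad H_D=|P_DU|+D^{-1}\sum_{D_2\le D}|\partial_\sigma P_{D_2}U|.
\]
By the chain rule,
\[
|(1+D^{-1}\partial_\sigma)F_D|\lesssim\Bigl(\sum_{D_1\le D}W_{D_1}\Bigr)^pH_D\lesssim\sum_{D_1\le D}D_1^{\delta p/2}W_{D_1}^pH_D.
\]
Since $\alpha$ does not depend on time, it follows that
\[
\alpha F_D=\sum_{D_1\le D}D_1^{\delta p/2}(1+D^{-1}\partial_\sigma)^{-1}(W_{D_1}^pH_{D,D_1})\qtq{with}|H_{D,D_1}|\lesssim\eta H_D.
\]

We apply Proposition~\ref{P:main} to each term. In its notation,
\[
g\lesssim G_{S,D_1}\qtq{and}h\lesssim\eta\sum_{D_2\le D}(D_2/D)^{1/2}A_{S,D_2}.
\]
As $k_{S,D}$ increases with $D$, we obtain
\[
[g^q]_{S,D_1}^\theta\lesssim D_1^{-\delta p}X_S^p,\quad\|k_{S,D}^{-a/q}h\|_{L^q}\lesssim\eta D^{-\delta}Y_S,\quad\|h\|_{L^q}\lesssim\eta D^{-\delta}Y_S^0.
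\]
The sum over $D_1$ converges, and $\sum_DD^{-\delta}\min\{1,D/D'\}^{2\delta}\lesssim D'^{-\delta}$. Marking the quantities of the Duhamel term with a tilde, we conclude that
\begin{align*}
\tilde X_T+\tilde Y_T&\lesssim\eta T^{-\gamma}\sum_{S\lesssim T}S^{1-a\theta/2}X_S^pY_S,\\
\tilde Y_T^0&\lesssim\eta T^{-\gamma}\sum_{S\lesssim T}S^{1-a\theta/2}X_S^pY_S^0.
\end{align*}
The sums over $S\ge1$ converge by the first condition in \eqref{conditions}. The sums over $S\le1$ are geometric, and the third condition gives the required bounds for $T\le1$. This proves \eqref{nonlinear}.

\emph{Conclusion.} For small $\eta$, the Picard iterates $u_n$ are bounded in $\|\cdot\|_*$. By the dispersive estimate, they are also bounded in $L^\infty([0,1];L^q)$. Hence they obey \eqref{decay} uniformly, and
\[
\|u_{n+1}(t)-u_n(t)\|_{L^q}\lesssim\int_0^t(t-s)^{-\gamma}\|u_n(s)-u_{n-1}(s)\|_{L^q}\,ds.
\]
Since $\gamma<1$, the iterates converge in $L^\infty_{\rm loc}L^q$ to a solution obeying \eqref{decay}. The same inequality gives uniqueness.

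Finally, $\gamma\ge\theta$, so \eqref{pstar2} yields $(p+1)\gamma>1-\frac\gamma2$. Thus $\alpha F(u)$ belongs to the dual of the Strichartz space $L_t^{2/\gamma}L_x^q$. This gives continuity and scattering in $L^2$.
\end{proof}

We now show that Theorem~\ref{T:scatter} fails below $p_*$ for every choice of $N$ and $\eta$, even for smooth real coefficients. For such coefficients, conservation of mass and energy makes all $H^1$ solutions global and bounded in $H^1$.

\begin{theorem}\label{T:fail}
Let $d\in\{2,3\}$ and $\frac2d<p<p_*$. There exist $\varphi\in\mathcal S(\R^d)$ and smooth real coefficients $\alpha_\mu$, with $\sup_\mu\|\partial^\beta\alpha_\mu\|_{L^\infty}<\infty$ for every $\beta$, such that the following holds for all small $\mu>0$. The solution of \eqref{nls} with $\alpha=\alpha_\mu$ and $u(0)=\mu\varphi$ satisfies
\[
\liminf_{t\to\infty}\|u(t)\|_{L^{p+2}}>0,
\]
and it does not scatter in $L^2$.
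\end{theorem}

Equivalently, the fixed datum $\varphi$ fails to scatter for the coefficients $\mu^p\alpha_\mu$, which tend to zero uniformly with all derivatives.

\begin{proof}
From Section~\ref{S:prelim} we need only Lemma~\ref{L:weight}, and we reuse some letters. Write $x=(x_1,x')$. Let $\hat\varphi(\xi)=\exp(-(10^{-4}-|\xi-e_2|^2)^{-1})$ for $|\xi-e_2|<10^{-2}$, and zero elsewhere. Fix smooth cutoffs with values in $[0,1]$ as follows:
\begin{itemize}
\item $\phi_1(x)$ is supported in $K=\{|x-e_2|\le\frac1{10}\}$, and $\phi_1(e_2)=1$;
\item $\phi_2(x')$ is supported in $|x'-e_2|\le\frac12$, and equals one for $|x'-e_2|\le\frac14$;
\item $\phi_3(x_1)$ vanishes for $x_1\le1$, and equals one for $x_1\ge2$.
\end{itemize}
Define $T$ and $m$ by
\[
m=\mu^{p+1}T^{\frac{1-dp}2}=T^{\frac d2-\frac2p}.
\]
Because $p<p_*$, we have $T\to\infty$ as $\mu\to0$. We take $\alpha=\alpha_1+\alpha_2$, with a grating and a waveguide given by
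\[
\alpha_1=\phi_1(\tfrac xT)\cos(|x|-x_1),\qquad\alpha_2=-\kappa\,\phi_2(\tfrac{x'}T)\phi_3(\tfrac{x_1}T).
\]
The constant $\kappa>0$ is fixed in Step 2.

Let $u_0=\mu e^{it\Delta}\varphi$ and $w=u-u_0$. By non-stationary phase, for all $M$ and $\beta$,
\begin{equation}\label{negligible}
|\partial_x^\beta u_0|\lesssim(t+|x|)^{-M}\qtq{if}x\in\operatorname{supp}\alpha_2,\qtq{or if}x\in TK\text{ and }t\ge T.
\end{equation}

\emph{Step 1: the grating creates a beam.} We claim that there is $0\ne g\in C_c^\infty$, independent of $\kappa$ and supported where $\phi_2=1$, such that
\begin{equation}\label{beam}
e^{-iTx_1}T^{2/p}[e^{-iT\Delta}w(T)](Tx)\to g(x)\qtq{in}\langle x\rangle^{-1}L^2\qtq{as}T\to\infty.
\end{equation}

Let $u_*=\mu(2it)^{-d/2}e^{i|x|^2/4t}\hat\varphi(\frac x{2t})$, and set
\[
N_1=\alpha_1F(u_*)=\mu^{p+1}T^{-\frac{d(p+1)}2}e^{i|x|^2/4t}\cos(|x|-x_1)\,\mathsf a(\tfrac tT,\tfrac xT).
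\]
Here $\mathsf a$ is a fixed smooth function supported in $[\frac14,\frac34]\times K$, with $\mathsf a(\frac12,e_2)\ne0$. Let $w_1=-i\int_0^te^{i(t-s)\Delta}N_1\,ds$ and $f=e^{-iT\Delta}w_1(T)$.

The formula for $\hat f(\xi)$ contains a time integral with phase $s|\xi|^2+|x|^2/4s$. If $||\xi|-1|\ge\frac1{10}$, this phase is non-stationary, so $\hat f$ and $\nabla\hat f$ are $O((T\langle\xi\rangle)^{-M})$. Otherwise stationary phase in $s$ gives
\[
\hat f(\xi)=mT^{d/2}\sum_\pm\int_Ke^{iT[(|\xi|\pm1)|X|-(\xi\pm e_1)\cdot X]}B_T(|\xi|,X)\,dX.
\]
The amplitudes $B_T$ are supported in $X\in K$ and converge in $C^\infty$ to some $B$ with $B(1,e_2)\ne0$.

For the plus sign, the radial derivative of the bracket is at least $\frac12$, so this term is $O(T^{-M})$. For the minus sign, the gradient of the bracket is $\mathsf g=(|\xi|-1)\omega_X-(\xi-e_1)$. Take lengths in $\xi=e_1+(|\xi|-1)\omega_X-\mathsf g$ and use $|\omega_X\cdot e_1|\le\frac19$. This gives $||\xi|-1|\le2|\mathsf g|$, and hence $|\xi-e_1|\le3|\mathsf g|$. The integral is therefore $O(\langle T(\xi-e_1)\rangle^{-M})$. The same bounds hold after applying $T^{-1}\nabla_\xi$. By dominated convergence,
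\[
T^{\frac2p-d}\hat f(e_1+\tfrac\zeta T)\to\int e^{-i\zeta\cdot(X-|X|e_1)}B(1,X)\,dX=:\hat g(\zeta)\qtq{in}H^1_\zeta.
\]
The map $X\mapsto X-|X|e_1$ is a diffeomorphism near $K$ and preserves $X'$. Thus $g$ has the stated properties, and \eqref{beam} holds for $w_1$.

To compare $w$ with $w_1$, write $\mathbf w=|w|+T^{-1}|Jw|$ and $\|w\|_{\mathcal X}=\sup_{0\le t\le T}\|\mathbf w\|_{L^2}$. We first check that
\begin{equation}\label{w1}
\|w_1\|_{\mathcal X}\lesssim m\log T.
\end{equation}
Smoothing the cutoff $1_{s<t}$ on the time scale $T^{1/2}$ changes $w_1(t)$ and $T^{-1}Jw_1(t)$ by $O(m)$ in $L^2$. The smoothed cutoff, localized to $s\sim T$, has $\sigma$-Fourier transform of $L^1$-norm $O(\log T)$. By Lemma~\ref{L:weight}, the corresponding profile $f_t$ obeys $\|zf_t\|_{L^2}\lesssim Tm\log T$. For $|z|\le T/10$ we have $f_t(z)=O(T^{-M})$, because the spatial phases $\frac{z\cdot y}{2s}\pm(|y|-y_1)$ in \eqref{fformula} are non-stationary. This proves \eqref{w1}.

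On $(0,T]\times TK$ we have
\[
|u_*|+|Ju_*|+|Ju_0|+T|u_0-u_*|\lesssim\mu T^{-d/2}.
\]
Also $|JF(u)|\lesssim|u|^p|Ju|$ and $[J,\alpha]=O(T)$ for $t\le T$. Hence, up to an $O((T+|x|)^{-M})$ term from \eqref{negligible}, the function $N_2=\alpha F(u)-N_1$ obeys
\[
|N_2|+T^{-1}|JN_2|\lesssim mT^{-\frac{d+3}2}1_{TK}+T^{-\frac{dp}2}\mathbf w+|w|^p\mathbf w.
\]
We estimate the first two terms in $L_t^1L_x^2$, and the last in the dual Strichartz space with time exponent $\frac53$. Since $|\nabla|w||\le|Jw|/2t$, the Gagliardo--Nirenberg inequality gives
\[
\||w|^p\|_{L^{5d/4}}\lesssim(T/t)^{\frac{dp}2-\frac45}\|w\|_{\mathcal X}^p.
\]
Our range of $p$ has $1<\frac{dp}2<\frac75$, and so
\[
\|w-w_1\|_{\mathcal X}\lesssim mT^{-1/2}+T^{1-\frac{dp}2}\|w\|_{\mathcal X}+T^{3/5}\|w\|_{\mathcal X}^{p+1}.
\]
As $T^{3/5}m^p=T^{\frac{dp}2-\frac75}$, a continuity argument using \eqref{w1} gives $\|w-w_1\|_{\mathcal X}=o(m)$. This proves \eqref{beam}.

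\emph{Step 2: the beam enters the waveguide.} Fix $\kappa$ so large that
\[
-3E_0:=\|\nabla g\|_{L^2}^2-\tfrac{2\kappa}q\|g\|_{L^q}^q<0.
\]
Replace $u$ by $T^{2/p}u(T^2t,Tx)$, do the same for $u_0$ and $w$, and replace $\alpha$ by $\alpha(Tx)$. We work on $t\ge t_0=1/T$. The coefficient is now supported in the tube $\mathcal T=\{|x'|\le2\}$, the grating is supported in $K$, and $\alpha_2$ is independent of $T$.

The $H^1$-norm of $u$ is bounded by a power of $T$, uniformly in time. Hence, by \eqref{negligible}, every term below that contains both $\alpha$ and a factor of $u_0$ is $O((T\langle t\rangle)^{-M})$. We omit such terms. In particular, $\|w(t)\|_{L^2}\lesssim1$ for all $t\ge t_0$.

Put $y=x/2t$. For a smooth function $\Theta(y)$ whose derivatives of order at least two are bounded, let
\[
\cE_\Theta=\int|\nabla w|^2-\nabla\Theta\cdot\bigl(\Im\bar w\nabla w-y|w|^2\bigr)-\Theta|w|^2+\tfrac2q\alpha|u|^q\,dx.
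\]
The conservation of energy and the local laws for mass and momentum give
\begin{equation}\label{virial}
\cE_\Theta'=\int-\frac{\nabla^2\Theta(\overline{Jw},Jw)}{4t^3}+\frac{\Delta^2\Theta}{16t^3}|w|^2+\frac2q\Bigl(\nabla\Theta\cdot\nabla\alpha-\frac p{4t}\alpha\Delta\Theta\Bigr)|w|^q\,dx.
\end{equation}
Here the quadratic part of $\cE_\Theta$ is $\langle\mathsf Qw,w\rangle$ for a second-order operator $\mathsf Q$. Using $w$ in place of $u$ in that part only adds a term $O(|\langle\mathsf Qu_0,\alpha F(u)\rangle|)$, which is of the omitted type.

The gradient of $\alpha_1$ is large, but an integration by parts gives
\begin{equation}\label{grating}
\Bigl|\int x\cdot\nabla\alpha_1\,|w|^q\Bigr|\lesssim\|w\|_{L^q(K)}^q+\|w\|_{L^{2p+2}(K)}^{p+1}\|\nabla|w|\|_{L^2}.
\end{equation}

Let $\tilde w(t,x)=e^{-i(Tx_1+T^2t)}w(t,x+2Tte_1)$, and let $v$ solve
\[
(i\partial_t+\Delta)v=-\kappa\phi_2(x')F(v),\qquad v(0)=g.
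\]
Then $v$ has energy $-3E_0$, and $v(1)\in H^1\cap\langle x\rangle^{-1}L^2$. The coefficients $\alpha(x+2Tte_1)$ are uniformly bounded and converge pointwise to $-\kappa\phi_2$ for $t>0$. By \eqref{beam} and the subcritical $L^2$ stability theory, $\tilde w-v\to0$ in $L^\infty_tL^2_x$ and in the other Strichartz norms on $[t_0,1]$.

We also have
\begin{equation}\label{Jconv}
J\tilde w(1)\to Jv(1)\qtq{in}L^2.
\end{equation}
To see this, take $\Theta=|y|^2$ in \eqref{virial}:
\[
\frac d{dt}\Bigl(\|Jw\|_{L^2}^2+\frac{8t^2}q\int\alpha|u|^q\Bigr)=\frac{4t}q\int\bigl((4-dp)\alpha+2x\cdot\nabla\alpha\bigr)|w|^q.
\]
The Strichartz norms on $[t_0,1]$ control $L^q_{t,x}$ and $L_t^{p+1}L_x^{2p+2}$. The function $x\cdot\nabla\alpha_2$ is bounded, and $t^2\|w\|_{L^q}^q\lesssim t^{2-dp/2}\|Jw\|_{L^2}^{dp/2}$. Together with \eqref{grating}, this bounds $\|Jw\|_{L^2}$ on $[t_0,1]$ uniformly in $T$.

In the moving frame $K$ escapes to infinity, so the total contribution of $\alpha_1$ tends to zero. The other terms converge to those in the same identity for $v$, the initial term by \eqref{beam}. Thus $\|J\tilde w(1)\|_{L^2}\to\|Jv(1)\|_{L^2}$. As weak convergence is already known, \eqref{Jconv} follows.

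\emph{Step 3: the beam is trapped.} Let $\zeta$ be smooth and nondecreasing, with $\zeta=0$ on $[0,1]$, $\zeta(2)=\frac12$, and $\zeta=1$ on $[3,\infty)$. Put $\Theta_0(r)=\int_0^r2s\zeta(s)\,ds$. For a large parameter $A$, set
\[
Y=y-Te_1,\qquad\Theta(y)=2Ty_1-T^2+A^2\Theta_0(|Y|/A).
\]
This function is convex. Below, $T$ is large depending on $A$, and implicit constants are independent of both. The letter $c$ denotes small positive constants.

In the moving frame $Y=x/2t$. Completing the square gives
\[
\cE:=\cE_\Theta=\mathcal Q+\tfrac2q\int\alpha|u|^q,\qquad\mathcal Q=\int|(\nabla-i\mathsf b)\tilde w|^2+V|\tilde w|^2,
\]
where
\[
\mathsf b=\zeta(|Y|/A)Y,\qquad V=A^2\int_0^{|Y|/A}s(1-\zeta)\Theta_0''\,ds\ge0.
\]
We have $V\ge A|\mathsf b|$ for $|Y|\le2A$, and $V\ge A^2$ for $|Y|\ge2A$. Also $|Y-\mathsf b|\le3A$ and $|\mathsf b|^2+V\lesssim|Y|^21_{|Y|\ge A}$. By Step 2, $\cE(1)\to-3E_0$ as first $T\to\infty$ and then $A\to\infty$. We may therefore assume $\cE(1)\le-2E_0$.

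Suppose $\cE\le0$ on $[1,t_*]$. We will show that $\cE\le-E_0$ there. The diamagnetic and Gagliardo--Nirenberg inequalities give $\mathcal Q\lesssim1+\mathcal Q^{dp/4}$. Thus $\mathcal Q+\||w|\|_{H^1}\lesssim1$. Next,
\begin{align*}
&\frac d{dt}\Bigl(t\int\min\{|Y|,2A\}|\tilde w|^2\Bigr)\\
&\qquad=\int_{|Y|<2A}\omega_Y\cdot\Im\bar{\tilde w}\nabla\tilde w+2A\int_{|Y|>2A}|\tilde w|^2\lesssim\mathcal Q^{1/2}+A^{-1}\mathcal Q\lesssim1.
\end{align*}
The quantity being differentiated is $O(1)$ at $t=1$ by Step 2. Hence
\begin{equation}\label{exterior}
\int_{|Y|\ge A/2}|w|^2\,dx\lesssim A^{-1}.
\end{equation}

Let $e(t)=\int_{\mathcal T\cap\{|Y|\ge A\}}|w|^q\,dx$. On the part of $\operatorname{supp}\alpha$ with $x_1\le2$, we have $|Y|\ge3A$ and $\nabla\Theta=x/t$. On the rest of the support, $\nabla\Theta\cdot\nabla\alpha=t^{-1}\zeta(|Y|/A)\,x'\cdot\nabla\alpha$. Using \eqref{virial}, convexity, \eqref{grating}, and interpolation with $H^1$ (note that $2p+2<6$), we obtain
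\begin{equation}\label{Eprime}
\cE'(t)\le C\bigl(A^{-2}t^{-3}+t^{-1}e(t)^c\bigr).
\end{equation}
By \eqref{exterior}, $e\lesssim A^{-c}$. This controls \eqref{Eprime} for $t\le A$. For later times we will prove that, for some $c_1>0$,
\begin{equation}\label{window}
\int_Ie(t)\,dt\lesssim1\qtq{whenever}I=[t_1,t_1+t_1^{c_1}]\cap[1,t_*],\quad t_1\ge A.
\end{equation}

The point is that small $L^2$ data scatter in a tube; compare \cite[Theorem~3.2]{Murphy}. Use the one-dimensional dispersive estimate in $x_1$ and the pointwise kernel bound in $x'$. Together with the usual dispersive estimate, this gives
\[
\|1_{\mathcal T}e^{it\Delta}1_{\mathcal T}\|_{L^{q'}\to L^q}\lesssim\min\{|t|^{-\gamma},|t|^{-\frac{\theta+d-1}2}\}\le|t|^{-2/q},
\]
where the last step uses $\frac2d<p<\frac4d$. By Hardy--Littlewood--Sobolev and $TT^*$, the Strichartz estimates hold with the space $L^q(\R\times\mathcal T)$ and its dual.

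Divide $\{A/2\le|Y|\le A\}$ into $\lceil t_1^{1/2}\rceil$ shells of equal width. On one of them, the average over $I$ of the mass of $w$ is $O(t_1^{-1/2})$. Let $\zeta_1(Y)$ increase smoothly from $0$ to $1$ across that shell, and put $w^\sharp=\zeta_1w$. Then
\[
(i\partial_t+\Delta)w^\sharp-\alpha F(w^\sharp)=\alpha(\zeta_1-\zeta_1^{p+1})F(w)+\tfrac1t\nabla\zeta_1\cdot(\nabla-iy)w+\tfrac{\Delta\zeta_1}{4t^2}w.
\]
By interpolation with $H^1$, the first term on the right is $O(|I|t_1^{-c})$ in $L^1_tL^2_x$. The other two are $O(t_1^{-1/2})$ in $L^\infty_tL^2_x$, because $|\nabla^j\zeta_1|\lesssim(t_1^{1/2}/A)^j$ and $\|(\nabla-iy)w\|_{L^2(|Y|\le A)}\lesssim A$. For small $c_1$, the tube estimates and \eqref{exterior} give
\[
\|w^\sharp\|_{L^q(I\times\mathcal T)}\lesssim A^{-c}+\|w^\sharp\|_{L^q(I\times\mathcal T)}^{p+1},
\]
and likewise on initial subintervals of $I$. A continuity argument yields \eqref{window}.

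By \eqref{window} and H\"older's inequality, $\int_A^{t_*}t^{-1}e^c\,dt\lesssim A^{-cc_1}$. Integrating \eqref{Eprime} now gives $\cE\le-2E_0+CA^{-c}\log A\le-E_0$ on $[1,t_*]$, provided $A$ is large. By continuity, $\cE\le-E_0$ for all $t\ge1$. Since $\mathcal Q\ge0$, we conclude that $\|u(t)\|_{L^q}^q\gtrsim E_0$.

If $u$ scattered in $L^2$, then its $H^1$ bound would give $u_+\in H^1$ and $\|u(t)\|_{L^q}\to0$. Thus $u$ does not scatter.
\end{proof}

\section{The Inverse Problem}

Theorem~\ref{T:scatter} defines a map $\Omega_{p,\alpha}:\varphi\mapsto u_+$ on a neighborhood of zero in $\mathcal S$. With the decay \eqref{decay} in hand, recovery follows from the small-amplitude limit of \cite{Strauss74,Murphy} and the concentrating data of \cite{ChenMurphy}.

\begin{theorem}\label{T:recovery}
Let $d\in\{2,3\}$, $p_*<p<\frac4d$, and $\alpha\in L^\infty$. For every $\varphi\in\mathcal S$,
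\[
\lim_{\mu\to0^+}i\mu^{-(p+1)}\langle\Omega_{p,\alpha}(\mu\varphi)-\mu\varphi,\varphi\rangle=\int_0^\infty\!\!\int\alpha(x)|e^{it\Delta}\varphi|^{p+2}\,dx\,dt.
\]
\end{theorem}

\begin{proof}
Let $u$ be the solution with data $\mu\varphi$. By Duhamel's formula, the expression under the limit equals $\int_0^\infty\langle\alpha F(u/\mu),e^{it\Delta}\varphi\rangle\,dt$. For each $t$, the dispersive estimate and \eqref{decay} give $u(t)/\mu\to e^{it\Delta}\varphi$ in $L^q$. The integrand is $O(\langle t\rangle^{-dp/2})$ uniformly in $\mu$, so dominated convergence applies.
\end{proof}

\begin{corollary}\label{C:recovery}
Let $(p,\alpha)$ and $(\tilde p,\tilde\alpha)$ be as in Theorem~\ref{T:recovery}, with $\alpha\not\equiv0$. If $\Omega_{p,\alpha}=\Omega_{\tilde p,\tilde\alpha}$ near zero, then $p=\tilde p$ and $\alpha=\tilde\alpha$ almost everywhere.
\end{corollary}

\begin{proof}
Fix $0\ne\varphi_0\in\mathcal S$, and let $\mathsf K=\int_0^\infty|e^{it\Delta}\varphi_0|^{p+2}\,dt$, which belongs to $L^1(\R^d)$. For $\varphi=\varphi_0(\frac{\cdot-x_0}\lambda)$, the limit in Theorem~\ref{T:recovery} equals
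\[
\lambda^{d+2}\int\alpha(x_0+\lambda x)\mathsf K(x)\,dx.
\]
As $\lambda\to0$, this integral tends to $\alpha(x_0)\int\mathsf K$ in $L^1_{\rm loc}(dx_0)$. Hence the limit in Theorem~\ref{T:recovery} is nonzero for some $\varphi$. This forces $\tilde\alpha\not\equiv0$ and $\tilde p\le p$. By symmetry $\tilde p=p$, and the same formula then gives $\tilde\alpha=\alpha$.
\end{proof}

\subsection{Remaining questions} We have not treated the endpoint $p=p_*$, or dimensions other than two and three. Theorem~\ref{T:fail} rules out any smallness condition that is uniform over bounded families of coefficients. We do not know whether a single coefficient can prevent scattering for a sequence of data tending to zero in $\mathcal S$, or whether the coefficient can be taken nonnegative. Finally, our data are prescribed at $t=0$. Constructing the map $u_-\mapsto u_+$ on Schwartz data would require a version of Proposition~\ref{P:main} for incoming waves.

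\end{document}
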